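\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sg}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\Dg}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\pre}[2]{^{-1}\Sg{#1}\subseteq\Sg{#2}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cc}{{}^\smallfrown}

\begin{document}

\title{The range spaces of the Jayne--Rogers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 54H05; Secondary 26A21, 54D10}

\begin{abstract}
We characterize the countably based range spaces for which the Jayne--Rogers theorem holds: every analytic subspace must be a countable union of locally closed metrizable sets. For the classical theorem and these ranges, this solves a problem of Pauly and de Brecht. We also determine, at every finite level, which separation axiom on the range is needed to decompose a Borel function. In particular, the Solecki dichotomy holds for Hausdorff ranges and fails for $T_1$ ranges.
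\end{abstract}
\maketitle

\section{Introduction}

A function is \emph{$\sigma$-continuous} if its domain is a countable union of sets on each of which it is continuous. Luzin asked whether all Borel functions are $\sigma$-continuous. They are not, and a standard counterexample is the function $P:(\omega+1)^\omega\to\omega^\omega$ which applies a fixed bijection $\omega+1\to\omega$ to each coordinate. Write $P\sqsubseteq f$ if there are topological embeddings $\phi,\psi$ with $f\circ\phi=\psi\circ P$. The \emph{Solecki dichotomy}, proved by Solecki \cite{Sol} for Baire class $1$ and by Pawlikowski and Sabok \cite{PS} in the following form, says that there is no other obstruction:
\begin{quote}
A Borel function $f$ from an analytic metrizable space to a separable metrizable space fails to be $\sigma$-continuous iff $P\sqsubseteq f$.
\end{quote}

Decompositions can often be read off from the complexity of preimages. We write $f\pre mn$ if every $\Sg m$ set has a $\Sg n$ preimage under $f$. We write $f\in\dec(\Sg k)$ if the domain has a countable partition such that $f$ is $\Sg k$-measurable on each piece, and $f\in\dec(\Sg k,\Dg n)$ if the pieces can be taken $\Dg n$.

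\begin{theorem}[Jayne--Rogers \cite{JR}]\label{JR}
Let $X$ be analytic metrizable, $Y$ separable metrizable, and $f:X\to Y$. Then $f\pre22$ iff $f\in\dec(\Sg1,\Dg2)$.
\end{theorem}

The analogues for $\Sg3$ preimages are due to Semmes \cite{Sem} for the Baire space, and to Ding, Kihara, Semmes and Zhao \cite{DKSZ} for Polish domains. The next theorem covers all finite levels, with slightly more complicated pieces. Its case $m=n$ goes back to \cite{MR,PS}.

\begin{theorem}[Gregoriades--Kihara--Ng {\cite[Theorem 1.1]{GKN}}]\label{GKN}
Let $X$ be analytic metrizable, $Y$ separable metrizable, $f:X\to Y$, and $1\le m\le n<\omega$. If $f\pre mn$, then $f\in\dec(\Sg{n-m+1},\Dg{n+1})$.
\end{theorem}

Much of descriptive set theory has been extended to countably based $T_0$ spaces, in particular to the quasi-Polish spaces, which include the Polish spaces and the $\omega$-continuous domains \cite{dB1,Sel}. In Theorem~\ref{JR}, the domain may be any analytic space of this kind, by de Brecht \cite[Theorem 27]{dB2}. The range is more delicate. Ka\v cena, Motto Ros and Semmes \cite{KMS} proved the theorem for all regular ranges, but a countably based regular $T_0$ space is already metrizable. Pauly and de Brecht \cite{PdB} proved a computable version, which reaches beyond metric spaces. They also observed that the theorem fails when the range is $\omega+1$ with the Scott topology, a space in which one singleton is not locally closed (see also \cite{dB2}). They left open the following problem.

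\medskip
\noindent{\bf Problem} (cf.\ \cite{PdB}). Characterize the spaces to which the Jayne--Rogers theorem extends.
\medskip

We solve this problem for the classical theorem and arbitrary countably based ranges. The computable version is not treated here. Call a space \emph{piecewise metrizable} if it is a countable union of locally closed metrizable subspaces.

\begin{theorem}\label{main1}
For a countably based $T_0$ space $Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every analytic metrizable $X$ and every $f:X\to Y$,
$$f\pre22\iff f\in\dec(\Sg1,\Dg2);$$
\item[(b)] the same equivalence holds for $X=2^\omega$;
\item[(c)] every analytic subspace of $Y$ is piecewise metrizable.
\end{enumerate}
\end{theorem}

It follows that the Jayne--Rogers theorem fails even for some Hausdorff quasi-Polish ranges. The functions witnessing this are still $\sigma$-continuous, as is any function into $\omega+1$. So one may ask whether Theorem~\ref{GKN} survives. The answer depends on both the separation axiom and the level.

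\begin{theorem}\label{main2}
Let $2\le m\le n<\omega$. Consider functions $f:X\to Y$ with $f\pre mn$, where $X$ is analytic metrizable and $Y$ is a countably based $T_0$ space.
\begin{enumerate}
\item[(a)] If $m=n$ and $Y$ is Hausdorff, then $f\in\dec(\Sg1,\Dg{n+1})$.
\item[(b)] In all cases, $f\in\dec(\Sg{n-m+2},\Dg{n+1})$.
\item[(c)] There is such a function with $X=2^\omega$ and $f\notin\dec(\Sg{n-m+1})$. Its range space $Y$ can be chosen quasi-Polish, or $T_1$, or, if $m<n$, Hausdorff.
\end{enumerate}
\end{theorem}

Part (a) comes from a reflection theorem: if a Borel function into a Hausdorff space is not $\sigma$-continuous, then this is witnessed on an analytic set with metrizable image. Consequently the Solecki dichotomy holds for Hausdorff ranges. The proof is a finite injury argument which uses a counting device from \cite{DKSZ,Sem}. We prove Theorem~\ref{main1} in section 3, Theorem~\ref{main2}(a) in section 4, and parts (b) and (c) in section 5.

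\section{Preliminaries}

{\sl From now on, every space is $T_0$ and has a countable basis.} A set is \emph{locally closed} if it is a difference of two open sets. A space is \emph{regular} if every neighborhood of a point contains a closed neighborhood of that point. By Urysohn's theorem, our spaces are regular iff they are metrizable.

We use Selivanov's Borel hierarchy \cite{Sel}. The $\Sg1$ sets are the open sets, and the $\Sg{n+1}$ sets are the countable unions of differences of two $\Sg n$ sets. The $\Pg n$ sets are the complements of the $\Sg n$ sets, and $\Dg n=\Sg n\cap\Pg n$. On metrizable spaces this is the usual hierarchy. The $\Sg n$ subsets of a subspace are the traces of the $\Sg n$ sets. Hence the condition $f\pre mn$ passes to every restriction $f\upharpoonright A:A\to f(A)$.

A space is \emph{analytic} if it is empty or a continuous image of $\omega^\omega$. It is \emph{quasi-Polish} if it is homeomorphic to a $\Pg2$ subspace of $\mathcal P(\omega)$, whose topology is generated by the sets $\{a:i\in a\}$. Quasi-Polish spaces are Baire, and their class is closed under countable products and $\Pg2$ subspaces. Each nonempty one is a continuous open image of $\omega^\omega$. For these facts see \cite{dB1}.

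The length of a finite sequence $s$ is $\lh(s)$, and $[s]$ is the set of its infinite extensions. We fix a basis $(B_i)_{i<\omega}$ of the range space under consideration.

\begin{proposition}[folklore]\label{folk}
Let $f:X\to Y$ and $n\ge2$.
\begin{enumerate}
\item[(i)] $f\in\dec(\Sg k,\Dg n)$ iff $X$ is covered by countably many $\Sg n$ sets on each of which $f$ is $\Sg k$-measurable.
\item[(ii)] $f\pre2n$ iff all open sets have $\Dg n$ preimages. Moreover, for all $k,l\ge1$, $f\pre kl$ implies $f\pre{k+1}{l+1}$.
\item[(iii)] If $X\ne\emptyset$ is analytic and $f$ is Borel, then there are a zero-dimensional Polish space $Z$ and a continuous surjection $\pi:Z\to X$ such that each $(f\circ\pi)^{-1}(B_i)$ is clopen. In particular, $f(X)$ is analytic.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\Dg n$ sets form an algebra, and each $\Sg n$ set is a countable union of them. This gives (i). Clause (ii) follows from the definitions. For (iii), take a continuous surjection $\pi:\omega^\omega\to X$ and refine the topology of $\omega^\omega$ by \cite[(13.5)]{Kec}.
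\end{proof}

\section{The Jayne--Rogers theorem for countably based ranges}

In this section we prove Theorem~\ref{main1}. The first step locates a part of the range where regularity fails everywhere.

\begin{lemma}\label{kernel}
Let $A$ be an analytic space which is not piecewise metrizable. Then there are a nonempty closed set $Z\subseteq\omega^\omega$ and a continuous $\pi:Z\to A$ with the following property. If $N\subseteq Z$ is nonempty and relatively open, and $W\supseteq\pi(N)$ is open in $A$, then $W\cap\overline{\pi(N)}$ is not regular.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the $\sigma$-ideal generated by the locally closed metrizable subsets of $A$, and let $\pi:\omega^\omega\to A$ be a continuous surjection. Let $G$ be the union of all $[s]$ with $\pi([s])\in\mathcal J$. Then $\pi(G)\in\mathcal J$, so $Z=\omega^\omega\setminus G$ is nonempty.

Suppose that $N=Z\cap N'$ with $N'$ open, that $W\supseteq\pi(N)$ is open, and that $W\cap\overline{\pi(N)}$ is regular. This set is locally closed and metrizable, so $\pi(N)\in\mathcal J$. Hence $\pi(N')\in\mathcal J$, which gives $N'\subseteq G$ and $N=\emptyset$.
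\end{proof}

\begin{theorem}\label{bad}
Let $A$ be an analytic space which is not piecewise metrizable. Then there is $f:2^\omega\to A$ such that $f\pre22$ and $f\notin\dec(\Sg1,\Dg2)$.
\end{theorem}

\begin{proof}
Take $Z$ and $\pi$ from Lemma~\ref{kernel}, and fix a complete compatible metric on $Z$ bounded by $1$. For $S\subseteq A$ put
$$O_k(S)=\bigcap\{B_i:i\le k,\ S\subseteq B_i\},$$
where the empty intersection is $A$. The sets $O_k(y)=O_k(\{y\})$ form a decreasing neighborhood basis at $y$. Note that
\begin{equation}\label{mono}
S'\subseteq O_k(S)\text{ and }l\ge k\quad\Longrightarrow\quad O_l(S')\subseteq O_k(S).
\end{equation}

Let $T\subseteq2^{<\omega}$ consist of all finite concatenations, including the empty one, of words $0^k10^j1$ with $k,j<\omega$. For $t\in T$ we will choose a nonempty clopen set $N_t\subseteq Z$, an open set $V_t\subseteq A$, and points $y_t,z_{t,k}\in A$ $(k<\omega)$. With $W_t=O_{\lh(t)}(\pi(N_t))$, we require:
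\begin{enumerate}
\item[(1)] $\diam(N_t)\le2^{-\lh(t)}$;
\item[(2)] $y_t\in W_t\cap V_t$ and $z_{t,k}\in W_t\setminus V_t$;
\item[(3)] if $t'=t0^k10^j1$, then $N_{t'}\subseteq N_t$ and $\pi(N_{t'})\subseteq O_k(y_t)\cap O_j(z_{t,k})$.
\end{enumerate}

Suppose this is done. A point of $2^\omega$ with finitely many $1$'s has a unique expression as $t0^\omega$ or $t0^k10^\omega$ with $t\in T$. Put
$$f(t0^\omega)=y_t,\qquad f(t0^k10^\omega)=z_{t,k}.$$
If $x$ has infinitely many $1$'s, put $f(x)=\pi(\alpha)$, where $\alpha$ is the unique point of $\bigcap\{N_t:t\in T,\ t\subseteq x\}$. By \eqref{mono}, the sets $W_t$ decrease along $T$, and
\begin{equation}\label{cones}
f([t])\subseteq W_t,\qquad f([t0^k10^j1])\subseteq O_k(y_t)\cap O_j(z_{t,k}).
\end{equation}

Let $O\subseteq A$ be open and $f(x)\in O$. We claim that $x$ has an open neighborhood $U$ such that $U\setminus f^{-1}(O)$ is contained in a countable closed set.

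{\sl Case 1.} The point $x$ has infinitely many $1$'s. Choose $i$ with $f(x)\in B_i\subseteq O$. Since $\pi$ is continuous, there is $t\in T$ with $t\subseteq x$, $\lh(t)\ge i$ and $\pi(N_t)\subseteq B_i$. Then $f([t])\subseteq W_t\subseteq O$.

{\sl Case 2.} $x=t0^k10^\omega$. Choose $J$ with $O_J(z_{t,k})\subseteq O$. The set $[t0^k10^J]$ consists of $x$ and the sets $[t0^k10^j1]$ with $j\ge J$. By \eqref{cones}, $f$ maps it into $O$.

{\sl Case 3.} $x=t0^\omega$. Choose $J$ with $O_J(y_t)\subseteq O$. By \eqref{cones}, every point of $[t0^J]\setminus f^{-1}(O)$ lies in the countable closed set $\{x\}\cup\{t0^k10^\omega:k\ge J\}$.

This proves the claim. Cover $f^{-1}(O)$ by countably many such neighborhoods $U_l$. Each $U_l\cap f^{-1}(O)$ is the union of an open set and a countable set, so $f^{-1}(O)$ is $F_\sigma$. Also, $f^{-1}(O)$ is obtained from $\bigcup_lU_l$ by removing a countable set, so it is $G_\delta$. Thus $f\pre22$.

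If $f\in\dec(\Sg1,\Dg2)$, then $2^\omega$ is a countable union of closed sets on which $f$ is continuous. One of them has nonempty interior, and so contains $[t]$ for some $t\in T$. But $t0^k10^\omega\to t0^\omega$, so $f\upharpoonright[t]$ is discontinuous by (2). Hence $f\notin\dec(\Sg1,\Dg2)$.

It remains to carry out the construction. Let $N_\emptyset=Z$. Given $N_t$, the set $F=W_t\cap\overline{\pi(N_t)}$ is not regular. So there are $y_t\in F$ and an open $V_t\ni y_t$ such that $V_t$ contains no closed neighborhood of $y_t$ in the space $F$. For each $k$ we can therefore pick
$$z_{t,k}\in\bigl(F\cap\overline{F\cap O_k(y_t)}\bigr)\setminus V_t.$$
For every $j$, the open set $O_k(y_t)\cap O_j(z_{t,k})$ meets $F$, and hence meets $\pi(N_t)$. So we can choose $N_{t0^k10^j1}$ satisfying (1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{bad}. Assume (c). The ``$\Leftarrow$'' direction of (a) holds for every $Y$, so let $f\pre22$. By Proposition~\ref{folk}(iii), $f(X)$ is analytic. Write $f(X)=\bigcup_lA_l$, where each $A_l$ is metrizable and locally closed in $f(X)$. Each $X_l=f^{-1}(A_l)$ is $\Sg2$ in $X$, hence analytic. Now apply Theorem~\ref{JR} to each $f\upharpoonright X_l:X_l\to A_l$, and use Proposition~\ref{folk}(i).
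\end{proof}

For quasi-Polish spaces the criterion becomes a condition studied by Banakh and Bokalo \cite{BB} under the name of weak regularity.

\begin{corollary}\label{qP}
The Jayne--Rogers theorem holds for a quasi-Polish range $Y$ iff every nonempty closed subspace of $Y$ has a nonempty relatively open metrizable subset. It fails for some Hausdorff quasi-Polish range.
\end{corollary}

\begin{proof}
Since $Y$ is analytic, clause (c) of Theorem~\ref{main1} just says that $Y$ is piecewise metrizable. Suppose it is, and let $F\ne\emptyset$ be closed. As $F$ is Baire, the trace of some piece is somewhere dense in $F$. Being locally closed, this trace has nonempty interior in $F$. Conversely, starting from $Y$, repeatedly remove a nonempty relatively open metrizable set, and take intersections at limit stages. By second countability this exhausts $Y$ in countably many steps, and the removed sets are locally closed.

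For the example, put $S_q=\{q+1/k:k\ge1\}$ for $q\in\Q$. Let $Y$ be $\R$ with the topology generated by the open intervals and the sets $\R\setminus S_q$. It is Hausdorff, and it is homeomorphic to the $\Pg2$ set
$$\{(x,a)\in\R\times\mathcal P(\Q):\forall q\,(q\in a\iff x\notin S_q)\}.$$
Every nonempty open subset of $Y$ contains an interval. So every basic open set $I\setminus(S_{q_1}\cup\dots\cup S_{q_l})$ is dense, in the sense of $Y$, in the interval $I$. Thus every closed neighborhood of a rational $q$, in any open subspace, meets $S_q$. It follows that no nonempty open subset of $Y$ is regular.
\end{proof}

\section{Decomposability for Hausdorff ranges and $m=n$}

Until the end of the proof of Theorem~\ref{reflect}, we fix an analytic metrizable space $X$, a Hausdorff space $Y$, and a Borel function $f:X\to Y$ which is not $\sigma$-continuous. Take $Z$ and $\pi$ from Proposition~\ref{folk}(iii), and put $A_i=(f\circ\pi)^{-1}(B_i)$. Fix compatible metrics $d$ on $X$ and $\rho$ on $Z$ such that $\rho$ is complete and $d(\pi(z),\pi(z'))\le\rho(z,z')\le1$.

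Call $E\subseteq Z$ \emph{small} if $f\upharpoonright\pi(E)$ is $\sigma$-continuous, and \emph{large} otherwise. The small sets form a $\sigma$-ideal, and $Z$ is large. Put
$$K(E)=\{z\in Z:E\cap\pi^{-1}(U)\text{ is large for every open }U\ni\pi(z)\}.$$
Then $K(E)$ is the preimage of a closed subset of $X$, the set $E\setminus K(E)$ is small, and $K(E\cup E')=K(E)\cup K(E')$.

\begin{lemma}\label{split}
Let $E\subseteq Z$ be large.
\begin{enumerate}
\item[(a)] There is $i$ such that $E\cap A_i\cap K(E\setminus A_i)$ is large.
\item[(b)] Let $V\supseteq f(\pi(E))$ be open, and let $p<\omega$. Then there are $p$ pairwise disjoint basic sets $B_i\subseteq V$ for each of which $E\cap A_i$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Remove from $E$ the small sets $E\cap A_i\cap K(E\setminus A_i)$ and $(E\setminus A_i)\setminus K(E\setminus A_i)$ for all $i$. The remaining set $D$ is large, and $D\cap A_i=D\setminus K(E\setminus A_i)$ for every $i$. So $f$ is continuous on $\pi(D)$, a contradiction.

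(b) Let $O$ be the union of all $B_i$ with $E\cap A_i$ small. Then $E\cap(f\circ\pi)^{-1}(O)$ is small. The fibers of $f\circ\pi$ are small too, so $f(\pi(E))\setminus O$ is infinite. Choose $p$ points of this set. Since $Y$ is Hausdorff, they have pairwise disjoint basic neighborhoods inside $V$.
\end{proof}

\begin{definition}
A \emph{system} is a family $(E_t)_{t\in T}$ of closed subsets of $Z$, indexed by a finite tree $T\subseteq\omega^{<\omega}$. By induction on $\lh(t)$, define the closed sets
$$E_t^*=E_t\cap\bigcap\{K(E_s^*):s\cc0\subseteq t\}.$$
The system is \emph{viable} if every $E^*_t$ is large.
\end{definition}

The next lemma adapts the counting argument of \cite[Lemma 4.3.6]{Sem} and \cite[Lemma 3.5]{DKSZ} to systems.

\begin{lemma}\label{injury}
Let $(E_t)_{t\in T}$ be viable. Then there is $p<\omega$ such that, for any pairwise disjoint clopen sets $D_l\subseteq Z$ $(l<p)$, the system $(E_t\setminus D_l)_{t\in T}$ is viable for some $l<p$.
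\end{lemma}

\begin{proof}
Define $b_t=1+\sum\{b_s:s\cc0\subseteq t\}$, and let $p>\sum_{t\in T}b_t$. Write $E^l_t$ for the starred sets of the system $(E_t\setminus D_l)_{t\in T}$. We show by induction on $\lh(t)$ that each $z\in E^*_t$ belongs to $E^l_t$ for all but at most $b_t$ values of $l$. In other words,
\begin{equation}\label{count}
E^*_t\subseteq\bigcup_{J\subseteq p,\ |J|\le b_t}\ \bigcap_{l\notin J}E^l_t.
\end{equation}
Let $z\in E^*_t$. Then $z\in E_t\setminus D_l$ with at most one exception. If $s\cc0\subseteq t$, then $z\in K(E^*_s)$. Since $K$ preserves finite unions, \eqref{count} for $s$ shows that $z\in K(E^l_s)$ with at most $b_s$ exceptions. Adding up the exceptions completes the induction.

As $E^*_t$ is large, \eqref{count} gives a set $J_t$ of size at most $b_t$ such that $E^l_t$ is large for all $l\notin J_t$. Any $l<p$ outside $\bigcup_{t\in T}J_t$ works.
\end{proof}

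\begin{theorem}\label{reflect}
Let $X$ be analytic metrizable, $Y$ Hausdorff, and $f:X\to Y$ a Borel function which is not $\sigma$-continuous. Then there is a continuous $\phi:\omega^\omega\to X$ such that $f\circ\phi$ is a topological embedding and $f\upharpoonright\phi(\omega^\omega)$ is not $\sigma$-continuous.
\end{theorem}

\begin{proof}
We will construct nonempty closed sets $C_t\subseteq Z$ for $t\in\omega^{<\omega}$ such that
\begin{enumerate}
\item[(1)] $C_{t\cc k}\subseteq C_t$ and $\diam(C_t)\le2^{-\lh(t)}$.
\end{enumerate}
For $\alpha\in\omega^\omega$, let $z_\alpha$ be the unique point of $\bigcap_nC_{\alpha\upharpoonright n}$, and put $\phi(\alpha)=\pi(z_\alpha)$. We will also choose indices $i(u)$ for $u\ne\emptyset$, and ensure the following:
\begin{enumerate}
\item[(2)] if $\alpha\in[s]$ and $k<\omega$, then $z_\alpha\in A_{i(s\cc k)}$ iff $\alpha\in[s\cc k]$;
\item[(3)] if $s\cc0\subseteq t$, then there is $k\ge1$ such that $d(\phi(\alpha),\phi(\beta))\le2^{1-\lh(t)}$ for all $\alpha\in[t]$ and $\beta\in[s\cc k]$.
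\end{enumerate}

These conditions suffice. Indeed, $\alpha\mapsto z_\alpha$ is continuous, so $\phi$ and $f\circ\phi$ are continuous. By (2), each $[t]$ is the preimage under $f\circ\phi$ of the open set $\bigcap\{B_{i(u)}:\emptyset\ne u\subseteq t\}$. Hence $f\circ\phi$ is an embedding. Now let $\phi(\omega^\omega)=\bigcup_lX_l$. By the Baire category theorem, some $\phi^{-1}(X_l)$ is dense in some $[s]$. Pick $\alpha\in[s\cc0]\cap\phi^{-1}(X_l)$. By (3), $\phi(\alpha)$ is a limit of points $\phi(\beta)\in X_l$ with $\beta\in[s]\setminus[s\cc0]$. By (2), $f(\phi(\alpha))$ belongs to $B_{i(s\cc0)}$, while none of the points $f(\phi(\beta))$ does. So $f\upharpoonright X_l$ is discontinuous.

The construction proceeds in stages. At each stage we have a viable system $(E_t)_{t\in T}$. The tree grows, and each set $E_t$ can only shrink. We let $C_t$ be the value of $E_t$ at the moment when $t$ enters the tree. Start with $T=\{\emptyset\}$ and $E_\emptyset=Z$. Each stage performs one of two operations. Unless stated otherwise, starred sets refer to the system at the beginning of the stage.

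{\sl Operation A, for a leaf $t$ of $T$.} Apply Lemma~\ref{split}(a) to $E^*_t$, obtaining an index $i$. Add $t\cc0$ to the tree, and put $i(t\cc0)=i$. Let $E_{t\cc0}$ be a large closed subset of $E^*_t\cap A_i\cap K(E^*_t\setminus A_i)$ of diameter at most $2^{-\lh(t)-1}$. Replace $E_t$ by $E^*_t\setminus A_i$, which is large because $K(E^*_t\setminus A_i)\ne\emptyset$. In the new system, the sets at $t$ and $t\cc0$ equal their starred versions, and the other starred sets are unchanged. So the new system is viable.

{\sl Operation B, for $s,t\in T$ with $s\cc0\subseteq t$.} Choose an open set $U\subseteq X$ of diameter at most $2^{-\lh(t)}$ which meets $\pi(E^*_t)$. Since $E^*_t\subseteq K(E^*_s)$, the set $G=E^*_s\cap\pi^{-1}(U)$ is large. Put
$$V=\bigcap\{B_{i(r\cc0)}:r\cc0\subseteq s\},$$
where the empty intersection is $Y$. Then $f(\pi(G))\subseteq V$. By Lemmas~\ref{split}(b) and~\ref{injury}, there is $i$ such that $B_i\subseteq V$, the set $G\cap A_i$ is large, and $(E_r\setminus A_i)_{r\in T}$ is viable. Replace $E_r$ by $E_r\setminus A_i$ for every $r\in T$. Then add $u=s\cc k$ to the tree, where $k\ge1$ is least with $s\cc k\notin T$, and put $i(u)=i$. Since $G\cap A_i$ is large and $F_\sigma$, it has a large closed subset of diameter at most $2^{-\lh(u)}$. Let $E_u$ be such a subset.

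We only need to check viability at $u$. The nodes $r$ with $r\cc0\subseteq u$ are exactly those with $r\cc0\subseteq s$. For each such $r$, Operation A has made $E_r$ disjoint from $A_{i(r\cc0)}\supseteq A_i$. So none of these sets $E_r$ changes, and by induction neither do their starred versions. Moreover, $E_u\subseteq E^*_s\subseteq K(E^*_r)$ for each such $r$. Hence the starred set at $u$ in the new system is $E_u$, which is large.

By the usual bookkeeping, we apply Operation A once to every node that ever appears, and Operation B once to every pair $s,t$ with $s\cc0\subseteq t$ that ever appears. This is possible because a node remains a leaf until Operation A is applied to it. Every node then receives infinitely many children, so the union of the trees is $\omega^{<\omega}$.

Condition (1) is clear, and (3) follows from the choice of $U$. For (2), let $u=s\cc k$ and $\alpha\in[s]$. We have $C_u\subseteq A_{i(u)}$, so suppose that $\alpha\notin[u]$. If $k=0$, then all other children of $s$ enter the tree after $E_s$ has been made disjoint from $A_{i(u)}$. Hence $z_\alpha\notin A_{i(u)}$. If $k\ge1$, let $r$ be the longest initial segment of $\alpha$ which is in the tree just after $u$ is added. Then $r\ne u$, so $E_r$ is disjoint from $A_{i(u)}$ from that moment on. The next initial segment $v$ of $\alpha$ enters later, so $C_v\cap A_{i(u)}=\emptyset$. Again $z_\alpha\notin A_{i(u)}$.
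\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Suppose that $f$ is not $\sigma$-continuous. Take $\phi$ from Theorem~\ref{reflect} and put $A=\phi(\omega^\omega)$. Then $A$ is analytic and $f(A)$ is metrizable, so $f\upharpoonright A$ is $\sigma$-continuous by Theorem~\ref{GKN}. This is a contradiction.

It remains to estimate the pieces. If $f\upharpoonright D$ is continuous, choose open sets $U_i\subseteq X$ with $U_i\cap D=f^{-1}(B_i)\cap D$. Then $f$ is continuous on
$$\{x\in X:\forall i\,(x\in U_i\iff f(x)\in B_i)\}\supseteq D.$$
This set is $\Pg n$, because each $f^{-1}(B_i)$ is $\Dg n$. Now use Proposition~\ref{folk}(i).
\end{proof}

\begin{corollary}\label{solecki}
Let $X$ be analytic metrizable, $Y$ Hausdorff, and $f:X\to Y$ Borel. Then $f$ fails to be $\sigma$-continuous iff $P\sqsubseteq f$.
\end{corollary}

\begin{proof}
If $f$ is not $\sigma$-continuous, apply the Solecki dichotomy to the restriction given by Theorem~\ref{reflect}. The converse holds because $P$ is not $\sigma$-continuous.
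\end{proof}

For Polish spaces, the next statement underlies the work of Kihara and Pauly \cite{KP} on Borel isomorphisms of finite level.

\begin{corollary}
Let $f:X\to Y$ be a bijection between Hausdorff quasi-Polish spaces, and let $2\le n<\omega$. If both $f$ and $f^{-1}$ preserve $\Sg n$ sets, then $f$ is a countable union of homeomorphisms between subspaces.
\end{corollary}

\begin{proof}
By symmetry, it is enough to show that $f$ is $\sigma$-continuous. We use a standard category argument on fibers. Let $\delta:\omega^\omega\to X$ be a continuous open surjection. Its fibers are $G_\delta$. By Theorem~\ref{main2}(a), $\omega^\omega=\bigcup_lD_l$ with $f\circ\delta$ continuous on each $D_l$. Let $X_{l,s}$ be the set of all $x$ such that $[s]\cap\delta^{-1}(x)$ is nonempty and $D_l$ meets it in a dense subset. These sets cover $X$, by the Baire category theorem.

Let $x\in X_{l,s}$, and let $V\ni f(x)$ be open. Pick $\alpha\in D_l\cap[s]\cap\delta^{-1}(x)$, and then $t$ with $s\subseteq t\subseteq\alpha$ and $f(\delta(D_l\cap[t]))\subseteq V$. If $x'\in X_{l,s}\cap\delta([t])$, then $D_l$ meets $[t]\cap\delta^{-1}(x')$, so $f(x')\in V$. Since $\delta([t])$ is open, $f\upharpoonright X_{l,s}$ is continuous.
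\end{proof}

\section{Decomposability in the remaining cases}

We first show that at most one level is lost in Theorem~\ref{GKN}.

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Define $e:Y\to2^\omega$ by $e(y)(i)=1$ iff $y\in B_i$. Then $e\pre12$, so $e\pre{m-1}m$ by Proposition~\ref{folk}(ii). Thus $(e\circ f)\pre{m-1}n$, and Theorem~\ref{GKN} gives $e\circ f\in\dec(\Sg{n-m+2},\Dg{n+1})$. Each $B_i$ is the preimage under $e$ of an open set, so the same partition works for $f$.
\end{proof}

For the rest of this section, put $k=n-m+1$. We write $\infty$ for the largest element of $\omega+1$, which now carries the order topology. Let $\Lambda=(\omega+1)^\omega$, with the product topology and the lexicographic order. The letter $s$ ranges over $(\omega+1)^{<\omega}$. Each $[s]$ is closed in $\Lambda$.

Fix a homeomorphism $x\mapsto((x)_i)_{i<\omega}$ from $2^\omega$ onto $(2^\omega)^\omega$, and a universal $\Pg k$ set $H\subseteq2^\omega\times2^\omega$. Put $F_i=\{x:((x)_i,x)\in H\}$, and partition $2^\omega\setminus F_i$ into $\Dg k$ sets $G_{i,l}$ $(l<\omega)$, some possibly empty. Define $j:2^\omega\to\Lambda$ by
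$$j(x)(i)=\begin{cases}l,&x\in G_{i,l},\\ \infty,&x\in F_i.\end{cases}$$
Then $j$ is $\Sg k$-measurable. The next lemma is a version of the classical diagonal argument against decomposability (cf.\ \cite{CMPS}).

\begin{lemma}\label{diag}
Suppose that $g:\Lambda\to Y$ has the following property:
\begin{enumerate}
\item[$(*)$] for each $s$ there is an open $V_s\subseteq Y$ with $[s]\cap g^{-1}(V_s)=[s\cc\infty]$.
\end{enumerate}
Then $g\circ j\notin\dec(\Sg k)$.
\end{lemma}

\begin{proof}
Suppose that $2^\omega=\bigcup_iX_i$, where $g\circ j$ is $\Sg k$-measurable on each $X_i$. By induction on $\lh(s)$, the set $X_i\cap j^{-1}([s])$ is $\Sg k$ in $X_i$: use $G_{\lh(s),l}$ to pass to $s\cc l$, and $(*)$ to pass to $s\cc\infty$. Hence $X_i\cap F_i$ is $\Sg k$ in $X_i$. Choose $a_i$ such that $X_i\cap F_i=X_i\setminus H_{a_i}$, where $H_a$ is the section of $H$ at $a$. Let $x$ satisfy $(x)_i=a_i$ for all $i$, and choose $i$ with $x\in X_i$. Then $x\in F_i$ iff $x\in H_{a_i}$ iff $x\notin F_i$, which is absurd.
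\end{proof}

We use two range spaces. Let $L$ be $[0,1]$ with the Scott topology, whose nontrivial open sets are the intervals $(r,1]$. It is an $\omega$-continuous domain, and so it is quasi-Polish \cite{dB1}. Let $M$ be $\omega^\omega$ with the topology generated by the complements of the sets $[u]$, $u\in\omega^{<\omega}$. This is the cocylinder space (cf.\ \cite{KNP}), and it is $T_1$.

Define $g_L:\Lambda\to L$ as follows. In $y\in\Lambda$, replace each finite entry $l$ by the word $01^l0$, and each entry $\infty$ by $1$. If $c\in2^\omega$ is the result, put $g_L(y)=\sum_i2c(i)3^{-i-1}$. Then $g_L$ is strictly increasing, and $g_L([s])$ has Euclidean diameter at most $3^{-\lh(s)}$. Define $g_M:\Lambda\to M$ by replacing each finite entry $l$ by the two entries $0,l$, and each entry $\infty$ by the two entries $1,0$.

\begin{lemma}\label{examples}
Both $g_L$ and $g_M$ satisfy $(*)$, and under both of them all open sets have $\Dg2$ preimages.
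\end{lemma}

\begin{proof}
A gap of the ternary Cantor set lies above $g_L([s]\setminus[s\cc\infty])$ and below $g_L([s\cc\infty])$. This gives $(*)$ for $g_L$. The preimage under $g_L$ of an open set is upward closed in $\Lambda$. If it is nonempty, it has an infimum $z$, and equals $\{y:y\ge z\}$ or $\{y:y\ge z\}\setminus\{z\}$. So it suffices to see that $\{y:y\ge z\}$ is closed. Suppose that $y<z$, with the first difference at $p$. Then $\{y':\forall i\le p\ (y'(i)\le y(i))\}$ is an open neighborhood of $y$ lying below $z$.

For $g_M$, property $(*)$ holds with $V_s=M\setminus[u\cc0]$, where $u$ is the code of $s$. Let $F\subseteq M$ be closed. Then $F$ is an intersection of finite unions of cylinders. If a finite union of cylinders meets $[u\cc l]$ for infinitely many $l$, then it contains $[u]$. Therefore the tree
$$\{u\in\omega^{<\omega}:[u]\cap F\ne\emptyset,\ [u]\not\subseteq F\}$$
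is finitely branching. So, in the usual topology of $\omega^\omega$, the set $F$ is closed and is the union of an open set and a compact set. Now $g_M$ is a homeomorphism from the power of the \emph{discrete} space $\omega+1$ onto a closed subset of the Baire space. Hence it pulls back compact subsets of the Baire space to compact subsets of $\Lambda$, and open subsets to countable unions of sets $[s]$. Thus both $g_M^{-1}(F)$ and its complement are $F_\sigma$.
\end{proof}

A Hausdorff range is obtained by passing to the graph. For $k\ge2$, this does not increase the complexity of preimages.

\begin{lemma}\label{graph}
Let $k\ge2$, and define $h:2^\omega\to2^\omega\times L$ by $h(x)=(x,g_L(j(x)))$. Then all open sets have $\Dg{k+1}$ preimages under $h$.
\end{lemma}

\begin{proof}
Let $O\subseteq2^\omega\times L$ be open. For $x\in2^\omega$, the set $O_x=\{y\in\Lambda:(x,g_L(y))\in O\}$ is upward closed. Define
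$$U_s=\{x:[s]\subseteq O_x\},\qquad W_s=\{x:[s]\cap O_x\ne\emptyset\},$$
$$R_s=W_s\setminus\bigcup\{W_{s'}:\lh(s')=\lh(s),\ s'<_{\rm lex}s\}.$$
The set $W_s$ is open. So is $U_s$, since it equals $\{x:s\cc0^\omega\in O_x\}$. Hence $R_s$ is locally closed. The sequences of a given length are well-ordered by $<_{\rm lex}$. So if $O_x\ne\emptyset$, then there is exactly one $s$ of each length with $x\in R_s$.

Open subsets of $L$ are open in the Euclidean topology, and the diameters of the sets $g_L([y\upharpoonright p])$ tend to $0$. Therefore
\begin{equation}\label{in}
y\in O_x\iff\exists s\,(y\in[s]\text{ and }x\in U_s).
\end{equation}
We claim that $y\notin O_x$ iff at least one of the following holds:
\begin{enumerate}
\item[(i)] there is $s$ such that $y\in[s]$ and $x\notin W_s$;
\item[(ii)] for every $s$, if $x\in R_s$, then $y\in[s]$ and $x\notin U_s$.
\end{enumerate}
Suppose that $y\notin O_x$ and (i) fails. As $O_x$ is upward closed, $x\in R_{y\upharpoonright p}\setminus U_{y\upharpoonright p}$ for every $p$. This gives (ii). Conversely, (i) clearly implies $y\notin O_x$. If (ii) holds and $O_x\ne\emptyset$, then the unique $s$ of length $p$ with $x\in R_s$ is $y\upharpoonright p$. So $x\notin U_{y\upharpoonright p}$ for every $p$, and $y\notin O_x$ by \eqref{in}.

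Now substitute $y=j(x)$, and recall that each $j^{-1}([s])$ is $\Pg k$. Then \eqref{in} and (i) define $\Sg{k+1}$ sets. Since $k\ge2$, clause (ii) defines a $\Pg k$ set. Thus $h^{-1}(O)$ is $\Dg{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(c)]
Let $f$ be $g_L\circ j$ or $g_M\circ j$, or, if $m<n$, the function $h:2^\omega\to h(2^\omega)$. The first range is quasi-Polish and the second is $T_1$. The third is Hausdorff, since its projection to $2^\omega$ is continuous and injective. By Lemmas~\ref{examples} and~\ref{graph}, all open sets have $\Dg{k+1}$ preimages under $f$. Proposition~\ref{folk}(ii) gives $f\pre m{m+k-1}$, that is, $f\pre mn$. Finally, $f\notin\dec(\Sg k)$ by Lemma~\ref{diag}. In the third case we use that $g_L\circ j$ is the second coordinate of $h$.
\end{proof}

\begin{corollary}
The Solecki dichotomy fails for some $T_1$ range and for some quasi-Polish range.
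\end{corollary}

\begin{proof}
Take $f$ from Theorem~\ref{main2}(c) with $m=n=2$. It is not $\sigma$-continuous. If $P\sqsubseteq f$, then $P\pre22$, so $P$ would be $\sigma$-continuous by Theorem~\ref{JR}.
\end{proof}

We do not know whether the range in Theorem~\ref{main2}(c) can be both quasi-Polish and $T_1$.

\begin{thebibliography}{99}

\bibitem{BB} T. Banakh and B. Bokalo, \textit{On some functional generalizations of the regularity of topological spaces}, preprint, 2019.

\bibitem{dB1} M. de Brecht, \textit{Quasi-Polish spaces}, Ann. Pure Appl. Logic 164 (2013), 356--381.

\bibitem{dB2} M. de Brecht, \textit{Levels of discontinuity, limit-computability, and jump operators}, in: Logic, Computation, Hierarchies, De Gruyter, 2014; arXiv:1312.0697.

\bibitem{CMPS} J. Cicho\'n, M. Morayne, J. Pawlikowski, and S. Solecki, \textit{Decomposing Baire functions}, J. Symbolic Logic 56 (1991), 1273--1283.

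\bibitem{DKSZ} L. Ding, T. Kihara, B. Semmes, and J. Zhao, \textit{Decomposing functions of Baire class $2$ on Polish spaces}, J. Symbolic Logic 85 (2020); arXiv:1805.11796.

\bibitem{GKN} V. Gregoriades, T. Kihara, and K. M. Ng, \textit{Turing degrees in Polish spaces and decomposability of Borel functions}, J. Math. Log. 21 (2021); arXiv:1410.1052.

\bibitem{JR} J. E. Jayne and C. A. Rogers, \textit{First level Borel functions and isomorphisms}, J. Math. Pures Appl. 61 (1982), 177--205.

\bibitem{KMS} M. Ka\v cena, L. Motto Ros, and B. Semmes, \textit{Some observations on `A new proof of a theorem of Jayne and Rogers'}, Real Anal. Exchange 38 (2012/2013), 121--132.

\bibitem{Kec} A. S. Kechris, Classical Descriptive Set Theory, Graduate Texts in Mathematics, vol. 156, Springer-Verlag, 1995.

\bibitem{KNP} T. Kihara, K. M. Ng, and A. Pauly, \textit{Enumeration degrees and non-metrizable topology}, arXiv:1904.04107.

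\bibitem{KP} T. Kihara and A. Pauly, \textit{Point degree spectra of represented spaces}, Forum Math. Sigma 10 (2022); arXiv:1405.6866.

\bibitem{MR} L. Motto Ros, \textit{On the structure of finite level and $\omega$-decomposable Borel functions}, J. Symbolic Logic 78 (2013), 1257--1287.

\bibitem{PdB} A. Pauly and M. de Brecht, \textit{Non-deterministic computation and the Jayne--Rogers theorem}, Electron. Proc. Theor. Comput. Sci. 143 (2014), 87--96.

\bibitem{PS} J. Pawlikowski and M. Sabok, \textit{Decomposing Borel functions and structure at finite levels of the Baire hierarchy}, Ann. Pure Appl. Logic 163 (2012), 1748--1764.

\bibitem{Sel} V. L. Selivanov, \textit{Towards a descriptive set theory for domain-like structures}, Theoret. Comput. Sci. 365 (2006), 258--282.

\bibitem{Sem} B. Semmes, A game for the Borel functions, Ph.D. thesis, ILLC, University of Amsterdam, 2009.

\bibitem{Sol} S. Solecki, \textit{Decomposing Borel sets and functions and the structure of Baire class 1 functions}, J. Amer. Math. Soc. 11 (1998), 521--550.

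\end{thebibliography}
\end{document}
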